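\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\title{One-forms and hypersurfaces in products of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K\"ahler groups, Surface groups, Complex hypersurfaces, Holomorphic one-forms}
\subjclass[2020]{32J27, (14F35, 20F65)}

\begin{document}

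\begin{abstract}
We give a short elementary proof of Llosa Isenrich's theorem that certain hypersurfaces in a product of at least three Riemann surfaces are fibres of a map to an elliptic curve. The elliptic curve comes from the vanishing of a $2\times 2$ determinant of one-forms. The fundamental group of the generic fibre, previously obtained from complex Morse theory, is computed by path lifting. We also deduce his results on homomorphisms from K\"ahler groups to products of three surface groups and on smooth hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

The fundamental groups of compact K\"ahler manifolds are known as \textit{K\"ahler groups}. This note concerns their images in products of surface groups.

\vspace{.2cm}
\noindent\textbf{Convention.} We write $S=S_1\times\dots\times S_r$ for a product of closed connected Riemann surfaces of genus at least two, and $\G=\G_1\times\dots\times\G_r$ for its fundamental group. The manifold $X$ is always connected. A \textit{smooth generic fibre} is a fibre over a regular value.
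\vspace{.2cm}

The study of these images is guided by the following problem.

\begin{question*}[Delzant--Gromov \cite{DelGro}]
Which subgroups of $\G$ arise as $f_*(\pi_1(X))$, for a holomorphic map $f:X\to S$ from a compact K\"ahler manifold?
\end{question*}

Dimca, Papadima and Suciu \cite{DPS} found examples with exotic finiteness properties. They took double branched covers $h_i:S_i\to B$ of an elliptic curve and let $X$ be a smooth generic fibre of $h_1+\dots+h_r$. More general branched covers were treated by Biswas, Mj and Pancholi \cite{BMP} and by Llosa Isenrich \cite{Llo19}. In \cite{Llo24} Llosa Isenrich proved a converse, which he and Py have applied to Kodaira fibrations \cite{LloPy}. Our purpose is to simplify the proof of this converse.

\begin{definition*}
A subgroup $K\leq\G$ is \textit{coabelian} if it is normal and $\G/K\cong\ZZ^l$ for some $l\geq 0$. It is \textit{subdirect} if each projection $p_i:\G\to\G_i$ maps it onto $\G_i$, and \textit{full} if it meets each $\G_i$ non-trivially. A subset of $S$ \textit{geometrically surjects onto $k$-tuples} if it projects onto every product of $k$ of the factors.
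\end{definition*}

\begin{theorem}\label{thmMain}
Let $r\geq3$ and let $f:X\to S$ be a holomorphic map from a compact complex manifold. Suppose that
\begin{itemize}
\item $K=f_*(\pi_1(X))$ is a proper coabelian subgroup of $\G$; and
\item $f(X)$ geometrically surjects onto $(r-1)$-tuples.
\end{itemize}
Then there are an elliptic curve $B$ and holomorphic branched covers $h_i:S_i\to B$ such that $f(X)$ is a (possibly singular) fibre of $h=\sum_{i=1}^r h_i:S\to B$. The smooth generic fibre $H$ of $h$ is connected, the sequence
\begin{equation}\label{eqnSES}
1\to\pi_1(H)\to\G\xrightarrow{h_*}\pi_1(B)\to1
\end{equation}
is exact, and $K=\pi_1(H)$.
\end{theorem}

This is the main result of \cite{Llo24}, Theorem 3.1 there. That statement also assumes that $X$ is K\"ahler and that $K$ is full and subdirect. We will not need these hypotheses.

The proof in \cite{Llo24}, the only one we are aware of, defines $B$ as the cokernel of the map of Albanese tori induced by $f$. It shows that the images of the $S_i$ in $B$ are translates of one curve, that this curve is smooth, that it is elliptic and equal to $B$, and then that $K=\ker h_*$. For \eqref{eqnSES} it quotes \cite[Theorem 1.1]{Llo19}, which rests on Stein factorisation and on the vanishing cycle argument of \cite[Theorem C]{DPS}; see \cite{NicPy} for a later account of that argument. Singular fibres are handled with Milnor's theorem on links of singularities.

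We replace all this by two short arguments. First, one-forms which vanish on a hypersurface are proportional along it, and on a product the factor of proportionality is constant by separation of variables. Thus the one-forms killed by $f$ are the multiples of a single form, whose integral is $h$. Second, one can move a point towards $H$ by lifting a straight segment of $B$ to any one of the $S_i$, and a partition of unity combines these $r$ motions. This fails only if all $r$ segments hit branch points, a condition of real codimension at least $r\geq 3$. Apart from the textbook facts recalled in Section \ref{secBack}, the proof of Theorem \ref{thmMain} is self-contained.

Some ingredients have precedents. Our passage from characters of $\G/K$ to one-forms is the linear version of the Albanese argument in \cite{Llo20,Llo24}; the use of Albanese maps is credited in \cite{Llo24} to a suggestion of Delzant. Taking the ratio of two proportional one-forms goes back to Castelnuovo and de Franchis, and fibrations are obtained from one-forms vanishing on a divisor, under other hypotheses, in \cite{Tot,HaoSch}. Comparing $H$ with the covering space of $S$ associated to $\ker h_*$ is the strategy of \cite{Kap,DPS}. What we change is the way the comparison is made.

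We also include short deductions of two classification results, \cite[Theorems 1.1 and 1.4]{Llo24}.

\begin{theorem}\label{thmThree}
Let $X$ be a compact K\"ahler manifold and let $\phi:\pi_1(X)\to\G_1\times\G_2\times\G_3$ be a homomorphism whose image $K$ is full, subdirect and of infinite index. Suppose that each $p_i\circ\phi$ has finitely generated kernel. Then, for suitable complex structures on the $S_i$, there are finite unramified covers $S_i'\to S_i$ and holomorphic branched covers $h_i:S_i'\to B$ of an elliptic curve with the following property. If $H$ is the smooth generic fibre of $h=h_1+h_2+h_3$, then $\pi_1(H)\cong\ker h_*$, and $\ker h_*$ is a finite index subgroup of $K$.
\end{theorem}

In \cite{Llo24} the group $K$ is also assumed to be finitely presented. This is automatic (compare \cite[Section 2.1]{LloPy}), and we do not use it.

\begin{theorem}\label{thmHyp}
Let $X\subset S$ be a connected smooth complex hypersurface. After reordering the factors, there are finite unramified covers $S_i'\to S_i$ and a component $X'$ of the preimage of $X$ in $S'=S_1'\times\dots\times S_r'$ for which at least one of the following is true:
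\begin{enumerate}
\item $\pi_1(X')\to\pi_1(S')$ is surjective;
\item $X'$ is a product of $r-1$ Riemann surfaces;
\item $X'=H\times S_{s+1}\times\dots\times S_r$, where $3\leq s\leq r$ and $H$ is a smooth generic fibre of a sum of holomorphic branched covers $h_i:S_i'\to B$, $1\leq i\leq s$, of an elliptic curve. The induced sequence $1\to\pi_1(H)\to\pi_1(S_1'\times\dots\times S_s')\to\pi_1(B)\to1$ is exact.
\end{enumerate}
\end{theorem}

\subsection*{Structure} Section \ref{secBack} lists the standard facts that we use. Section \ref{secMain} contains the whole proof of Theorem \ref{thmMain}. Theorems \ref{thmThree} and \ref{thmHyp} are deduced from it in Sections \ref{secThree} and \ref{secHyp}.

\section{Background}\label{secBack}

Let $\Omega$ be the space of forms $\omega=\omega_1+\dots+\omega_r$ on $S$, where $\omega_i$ is (the pullback of) a holomorphic one-form on $S_i$. These forms are closed, so integration along loops defines a period homomorphism $\per_\omega:\G\to\CC$. On a closed Riemann surface, every real cohomology class of degree one is represented by the real part of a unique holomorphic one-form \cite[\S19]{For}. Applying this to each factor gives an isomorphism of real vector spaces
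\begin{equation}\label{eqnPer}
\Omega\xrightarrow{\ \cong\ }\Hom(\G,\RR),\qquad\omega\mapsto\re\per_\omega .
\end{equation}

We use the following facts about analytic sets \cite{GraRem}. The image of a compact connected complex manifold under a holomorphic map is an irreducible analytic set (Remmert's theorem). A proper analytic subset of an irreducible analytic set has smaller dimension. If two distinct irreducible hypersurfaces in an $r$-dimensional complex manifold meet, then their intersection has dimension at least $r-2$, and their union is singular along it. Recall also that a surjective holomorphic map between complex manifolds is a submersion on some non-empty open set, by Sard's theorem.

The last ingredient is general position.

\begin{lemma}\label{lemGP}
Let $U$ be an open subset of a connected smooth manifold $M$. If $M\setminus U$ is contained in a countable union of submanifolds of real codimension at least $3$, then $U$ is connected and $\pi_1(U)\to\pi_1(M)$ is an isomorphism.
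\end{lemma}

\begin{proof}
By the transversality theorem \cite[Chapter 3]{Hir} and Baire's theorem, every path or disc in $M$ can be uniformly approximated by one which misses all the submanifolds. If its boundary lies in the open set $U$, then the boundary of a close enough approximation is homotopic to it within $U$. For paths this gives connectedness and surjectivity, and for discs it gives injectivity.
\end{proof}

\section{From one-forms to elliptic curves}\label{secMain}

We begin with the topology of a sum of branched covers. Part (1) below is contained in \cite[Theorem 1.1]{Llo19}, and part (2) is shown in the proof of \cite[Theorem 3.1]{Llo24}. We prove both directly.

\begin{proposition}\label{propFib}
Let $r\geq3$, let $B=\CC/\Lambda$ be an elliptic curve and let $h_i:S_i\to B$ be non-constant holomorphic maps. Suppose that $h=\sum_{i=1}^r h_i$ is surjective on fundamental groups. Then $h$ has finitely many critical points, and
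\begin{enumerate}
\item every smooth generic fibre $H$ is connected, and $\pi_1(H)$ maps isomorphically onto $\ker h_*$;
\item every fibre of $h$ is irreducible.
\end{enumerate}
\end{proposition}

\begin{proof}
A point $x\in S$ is critical for $h$ if and only if each $x_i$ is critical for $h_i$. So there are finitely many critical points, and the set of critical values is $\Delta=\Delta_1+\dots+\Delta_r$, where $\Delta_i\subset B$ is the finite set of critical values of $h_i$.

(1) After translating $h_1$ we have $H=h^{-1}(0)$ and $0\notin\Delta$. Write $[z]\in B$ for the class of $z\in\CC$ and let
\[
\widehat S=\{(x,z)\in S\times\CC\mid h(x)=[z]\}.
\]
Since $h_*$ is surjective, $\widehat S$ is a connected covering space of $S$ with fundamental group $\ker h_*$. We identify $H$ with $\{z=0\}\subset\widehat S$. Consider the open sets
\[
U_i=\{(x,z)\in\widehat S\mid h_i(x_i)-[tz]\notin\Delta_i\text{ for all }t\in[0,1]\},\qquad U=U_1\cup\dots\cup U_r .
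\]

Suppose that $(x,z)\in\widehat S\setminus U$. Then for each $i$ there is $t_i\in[0,1]$ with $h_i(x_i)-[t_iz]\in\Delta_i$. Summing over $i$, we see that $w=(1-\sum_i t_i)z$ satisfies $[w]\in\Delta$. In particular $w\neq0$, so $z$ is a non-zero real multiple of $w$. This shows that $H\subset U$, and that
\[
x\in\prod_{i=1}^r h_i^{-1}\bigl(\Delta_i+[\RR w]\bigr).
\]
Each factor on the right is a countable union of points and smooth arcs, because $h_i$ is a local diffeomorphism off a finite set. There are only countably many $w$ with $[w]\in\Delta$. Hence $\widehat S\setminus U$ lies in a countable union of submanifolds of real codimension at least $r\geq3$. By Lemma \ref{lemGP}, $U$ is connected and $\pi_1(U)\to\pi_1(\widehat S)$ is an isomorphism.

Now let $\lambda_1,\dots,\lambda_r$ be a partition of unity on $U$ with $\supp\lambda_i\subset U_i$. For $u=(x,z)\in U_i$ the path
\[
t\mapsto h_i(x_i)-[t\lambda_i(u)z],\qquad t\in[0,1],
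\]
stays in $B\setminus\Delta_i$, over which $h_i$ is a covering. Let $x_i(t)$ be its lift starting at $x_i$. For $u\in U\setminus\supp\lambda_i$ put $x_i(t)=x_i$. The two definitions are continuous in $(u,t)$ and agree where both apply. Since $\sum_i\lambda_i=1$, we have $\sum_i h_i(x_i(t))=[(1-t)z]$. We therefore obtain a homotopy
\[
R_t:U\to\widehat S,\qquad R_t(x,z)=\bigl(x_1(t),\dots,x_r(t),(1-t)z\bigr).
\]
It fixes $H$ pointwise, $R_0$ is the inclusion, and $R_1$ is a retraction of $U$ onto $H$. The retraction shows that $H$ is connected and that $\pi_1(H)$ injects into $\pi_1(U)\cong\pi_1(\widehat S)$. The homotopy shows that $\pi_1(H)$ and $\pi_1(U)$ have the same image in $\pi_1(\widehat S)$. This proves (1).

(2) Let $F$ be any fibre. If $F$ were covered by two disjoint open subsets of $S$, both meeting $F$, then the same would hold for all nearby fibres, since $S$ is compact and $h$ is open. This contradicts (1), so $F$ is connected. If $F$ were reducible, two of its components would thus meet, and $F$ would be singular along a set of dimension at least $r-2\geq1$. But $h$ has only finitely many critical points.
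\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Write $f=(f_1,\dots,f_r)$ and $\G/K\cong\ZZ^l$, where $l\geq1$. Consider the complex vector space
\[
W=\{\omega\in\Omega\mid f^*\omega=0\}.
\]
If $\omega\in W$, then $\per_\omega$ vanishes on $K$. Conversely, if $\omega\in\Omega$ and $\re\per_\omega$ vanishes on $K$, then $\re f^*\omega$ has a primitive on $X$. This primitive is locally the real part of a holomorphic function, so it is constant by the maximum principle, and $\omega\in W$. Hence \eqref{eqnPer} restricts to an isomorphism
\begin{equation}\label{eqnW}
W\cong\Hom(\G/K,\RR)\cong\RR^l .
\end{equation}

Observe that
\begin{equation}\label{eqnComp}
\text{if $\omega\in W$ and $\omega_i=0$ for some $i$, then $\omega=0$.}
\end{equation}
Indeed, $\omega$ then comes from the product of the other $r-1$ factors. The map from $X$ to this product is surjective, hence somewhere a submersion, so pullback along it is injective on holomorphic forms.

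Fix a non-zero $\omega\in W$. We claim that $W=\CC\omega$. Let $\eta\in W$ and let $V\subset X$ be a non-empty open set on which $(f_1,\dots,f_{r-1})$ is a submersion. For $v\in V$ the image of $df_v$ has codimension at most one in $T_{f(v)}S$. Both $\omega$ and $\eta$ annihilate it, so they are linearly dependent at $f(v)$. In particular, the minor
\[
\omega_1\wedge\eta_2-\eta_1\wedge\omega_2,
\]
which is a holomorphic two-form on $S_1\times S_2$, vanishes at every point of $(f_1,f_2)(V)$. This set is open because $r-1\geq2$, so the minor vanishes identically. Thus $\eta_1/\omega_1=\eta_2/\omega_2$ as meromorphic functions on $S_1\times S_2$; the denominators are non-zero by \eqref{eqnComp}. The two sides depend on different variables, so they equal a constant $c$. Applying \eqref{eqnComp} to $\eta-c\omega$ gives $\eta=c\omega$, as claimed.

By \eqref{eqnW} it follows that $l=2$, and that the real and imaginary parts of $\per_\omega$ form a basis of $\Hom(\G/K,\RR)$. In other words, $\per_\omega$ maps $\G/K\cong\ZZ^2$ isomorphically onto a lattice $\Lambda\subset\CC$. Choose base points $o_i\in S_i$ and define
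\[
B=\CC/\Lambda,\qquad h_i(x_i)=\int_{o_i}^{x_i}\omega_i\pmod\Lambda .
\]
By \eqref{eqnComp} the holomorphic maps $h_i:S_i\to B$ are non-constant, so they are branched covers. Their sum $h$ induces $\per_\omega:\G\to\Lambda=\pi_1(B)$, which is surjective with kernel $K$. Proposition \ref{propFib}(1) now shows that $H$ is connected, that \eqref{eqnSES} is exact and that $K=\pi_1(H)$.

Finally, $d(h\circ f)=f^*\omega=0$, so $f(X)$ lies in a fibre of $h$. This fibre is an irreducible hypersurface by Proposition \ref{propFib}(2), and $f(X)$ is an analytic set of dimension at least $r-1$. Hence they are equal.
\end{proof}

\section{Products of three surface groups}\label{secThree}

For both applications we need to know that $K$ becomes coabelian on passing to finite covers. The underlying group theory is a special case of \cite[Corollary 3.6]{Kuc}. We include the standard commutator argument (compare \cite{BHMS}).

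\begin{lemma}\label{lemCoab}
Let $r\geq3$ and let $K\leq\G$ project to a finite index subgroup of every product of $r-1$ factors. Then there are finite index subgroups $\G_i'\leq\G_i$ such that $K\cap\G'$ is coabelian in $\G'=\G_1'\times\dots\times\G_r'$.
\end{lemma}

\begin{proof}
For $j\neq i$ the group $p_i(K\cap(\G_i\times\G_j))$ has finite index in $\G_i$, as one sees from the projection omitting $\G_j$. Let $A_i$ be the intersection of these groups over all $j\neq i$. Given $a,b\in A_i$, choose $j,k$ with $i,j,k$ distinct, and $a'\in\G_j$, $b'\in\G_k$ with $aa',bb'\in K$. Then $[a,b]=[aa',bb']\in K$. So $K$ contains the commutator subgroup of $A=A_1\times\dots\times A_r$, and $A/(K\cap A)$ is a finitely generated abelian group. Choose a free abelian subgroup of finite index in it, and let $\G_i'$ be its preimage in $A_i$.
\end{proof}

\begin{proposition}\label{propCover}
Let $r\geq3$ and let $f:X\to S$ be a holomorphic map from a compact complex manifold whose image geometrically surjects onto $(r-1)$-tuples. Then there is a product $S'$ of finite unramified covers $S_i'\to S_i$ with the following property. If $X'\to X$ is the finite cover associated to $f_*^{-1}(\pi_1(S'))$, then the lift $f':X'\to S'$ either is surjective on fundamental groups or satisfies the hypotheses of Theorem \ref{thmMain}.
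\end{proposition}

\begin{proof}
Let $M$ be a product of $r-1$ of the factors and let $u:X\to M$ be the surjection induced by $f$. Any lift of $u$, from a connected finite cover of $X$ to a connected cover of $M$, is surjective, because its image is an analytic set with non-empty interior. In particular, the cover of $M$ associated to $u_*(\pi_1(X))$ is compact, so this subgroup has finite index.

We may therefore apply Lemma \ref{lemCoab} to $K=f_*(\pi_1(X))$. Let $S_i'$ be the cover associated to $\G_i'$. Then $f'_*(\pi_1(X'))=K\cap\G'$ is coabelian in $\G'$. By the observation on lifts, $f'(X')$ geometrically surjects onto $(r-1)$-tuples.
\end{proof}

As in \cite{Llo24}, we pass from homomorphisms to holomorphic maps by means of the following form of the Siu--Beauville theorem. It is used only for Theorem \ref{thmThree}.

\begin{theorem}[{\cite{Cat}, see also \cite[Theorem 2]{Del}}]\label{thmCat}
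Let $X$ be a compact K\"ahler manifold and let $\Sigma$ be a closed orientable surface of genus at least two. An epimorphism $\pi_1(X)\to\pi_1(\Sigma)$ with finitely generated kernel is induced by a surjective map $X\to\Sigma$ which has connected fibres and is holomorphic for some complex structure on $\Sigma$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmThree}]
By Theorem \ref{thmCat}, $\phi$ is induced by a holomorphic map $f=(f_1,f_2,f_3)$ such that each $f_i$ is surjective with connected fibres. We check that $(f_i,f_j)$ is surjective for $i\neq j$ (compare \cite[Section 2.1]{LloPy}). Otherwise its image is an irreducible curve $C\subset S_i\times S_j$. The fibres of $C\to S_i$ are then non-empty, finite and connected, so this map is a homeomorphism and $f_j$ factors through $f_i$. Hence $\ker(p_i\circ\phi)\leq\ker(p_j\circ\phi)$. This forces $K\cap\G_j=1$, although $K$ is full.

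Thus Proposition \ref{propCover} applies. As $K$ has infinite index, $f'$ is not surjective on fundamental groups. Theorem \ref{thmMain}, applied to $f'$, gives a map $h$ with $\pi_1(H)\cong\ker h_*=K\cap\pi_1(S')$, and this group has finite index in $K$.
\end{proof}

\section{Smooth hypersurfaces}\label{secHyp}

To classify smooth hypersurfaces we split off direct factors, as in \cite[Section 5]{Llo24}, and apply Proposition \ref{propCover} to what remains.

\begin{proof}[Proof of Theorem \ref{thmHyp}]
Let $q_j$ be the projection of $S$ which omits the factor $S_j$. If $q_j|_X$ is not surjective, then $q_j^{-1}(q_j(X))$ is a proper irreducible analytic subset of $S$ containing the hypersurface $X$. It therefore equals $X$, and membership of $X$ does not depend on the $j$-th coordinate. Order the factors so that $q_j|_X$ is surjective exactly when $j\leq s$. Then $s\geq1$ and
\[
X=Y\times S_{s+1}\times\dots\times S_r,
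\]
where $Y\subset S_1\times\dots\times S_s$ is a connected smooth hypersurface which geometrically surjects onto $(s-1)$-tuples. If $s\leq2$, then $Y$ is a point or a Riemann surface, and (2) holds.

If $s\geq3$, apply Proposition \ref{propCover} to the inclusion of $Y$. The resulting cover $Y'$ is a component of the preimage of $Y$ in $S_1'\times\dots\times S_s'$. Put $S_i'=S_i$ for $i>s$, and $X'=Y'\times S_{s+1}\times\dots\times S_r$. Either (1) holds, or $Y'=h^{-1}(b)$ for some $b\in B$ and a map $h$ as in Theorem \ref{thmMain}.

In the second case it remains to see that $b$ is a regular value. Near a point of $Y'$ choose a local coordinate $y$ with $Y'=\{y=0\}$. Then $h-b$ is locally the product of $y^m$ and a nowhere vanishing function, for some $m\geq1$. Since $h$ has only finitely many critical points, $m=1$. So $dh$ does not vanish at any point of $Y'$, and (3) holds.
\end{proof}

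\end{document}
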